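\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amsthm, amssymb, mathrsfs, hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Indec}{Indec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
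\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Representation type of the cohomology of curves]{The representation type of the cohomology\\ of curves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p>0$. We study the indecomposable $k[G]$-modules that occur as direct summands of cohomologies of curves with an action of $G$. The de~Rham cohomology yields finitely many of them if and only if $k[G]$ is not of wild representation type. The Hodge cohomology does so if and only if the $p$-Sylow subgroups are cyclic. In all other cases the dimensions of the summands are unbounded. This answers two questions of Garnek. Nevertheless, the summands never form a wild class: those of dimension at most $n$ depend on $O(n)$ parameters. This order of growth is attained whenever $G$ contains $(\ZZ/p)^3$. We also compute the crystalline cohomology of all Harbater--Katz--Gabber covers with group $\ZZ/p\times\ZZ/p$.
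\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a finite group $G$ with a $p$-Sylow subgroup $\Pi$. By a \emph{$G$-curve} we mean a connected smooth projective curve $X$ over $k$ with a faithful action of $G$. A classical problem is to describe the $k[G]$-modules
\[
H^1_{Hdg}(X):=H^0(X,\Omega_X)\oplus H^1(X,\mc O_X)\qquad\text{and}\qquad H^1_{dR}(X).
\]
For $p\nmid \#G$ the answer is the formula of Chevalley and Weil \cite{CW}. For cyclic $\Pi$ both modules are still determined by the genus and the ramification data, cf. \cite{BCK}, \cite{GK}. For other groups one meets an algebraic obstacle. By \cite{Hi} and \cite{BD}, the algebra $k[G]$ has finite representation type exactly when $\Pi$ is cyclic. It is tame when $p=2$ and $\Pi$ is dihedral, semidihedral or generalized quaternion, and wild in all remaining cases. (We count the Klein four group $\VV_4$ as dihedral.) The modules over a wild algebra are considered unclassifiable. Whether this obstacle is relevant to geometry depends on which modules actually come from curves.

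For $\star\in\{Hdg,dR\}$, let $\Indec^\star(k[G])$ be the set of isomorphism classes of indecomposable direct summands of $H^1_\star(X)$, where $X$ runs over all $G$-curves. In characteristic $2$ the set $\Indec^{Hdg}(k[G])$ is infinite for $G=\VV_4$ by the work of Bleher and Camacho \cite{BC}; see \cite{BB} for $G=A_4$. On the other hand, Garnek \cite[Theorem~1.4]{G2} found only seven summands in the de~Rham cohomology of $\VV_4$-covers that admit a so-called magical element. In \cite{G3} he proved that both sets are infinite if $p>2$ and $\Pi$ is not cyclic. He asked whether curves account for the whole complexity of modular representation theory, and posed two specific questions \cite[Questions~1.2 and~1.3]{G3}. Are both sets infinite for $p=2$ as soon as $\Pi$ is neither cyclic nor $\VV_4$? Are the dimensions of their members unbounded when $\Pi$ is not cyclic? Our first result settles these questions for every finite group.

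\begin{Theorem}\label{thm:finite}
Keep the above notation.
\begin{enumerate}[(1)]
\item The set $\Indec^{Hdg}(k[G])$ is finite if and only if $\Pi$ is cyclic.
\item The set $\Indec^{dR}(k[G])$ is finite if and only if $k[G]$ is not wild, i.e. $\Pi$ is cyclic, or $p=2$ and $\Pi$ is dihedral, semidihedral or generalized quaternion.
\item Whenever one of these sets is infinite, it contains modules of arbitrarily large dimension.
\end{enumerate}
\end{Theorem}

Thus the finiteness discovered for $\VV_4$ holds for all groups of tame type, with no hypothesis on the cover. In particular, the first question has a negative answer for the de~Rham cohomology.

The second result measures the size of $\Indec^\star(k[G])$ when it is infinite. Define the \emph{width} of a finite dimensional $k[G]$-module $M$ by
\[
w(M):=\min\{\dim_k\ker u : u\in\End_{k[G]}(M)\text{ is nilpotent}\}.
\]
Let $\mu^\star_G(n)$ be the least $d$ such that finitely many algebraic families of modules, over varieties of dimension at most $d$, contain all members of $\Indec^\star(k[G])$ of dimension at most $n$. As usual, a class of $k[G]$-modules is called \emph{wild} if there is a $k[G]$-$k\langle X,Y\rangle$-bimodule $B$, free of finite rank over $k\langle X,Y\rangle$, such that $B\otimes-$ maps the isomorphism classes of finite dimensional indecomposable $k\langle X,Y\rangle$-modules injectively into this class. The number of parameters of a wild class grows quadratically in $n$.

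\begin{Theorem}\label{thm:linear}
Let $G$ be any finite group and $\star\in\{Hdg,dR\}$.
\begin{enumerate}[(1)]
\item With finitely many exceptions, the members of $\Indec^{Hdg}(k[G])$ have width at most $\#G$, and those of $\Indec^{dR}(k[G])$ have width at most $2p\cdot\#G$.
\item There is a constant $C$ with $\mu^\star_G(n)\le Cn$ for all $n$. The class $\Indec^\star(k[G])$ is not wild.
\item If $G$ contains $(\ZZ/p)^3$, there is a constant $c>0$ with $\mu^\star_G(n)\ge cn$ for all large $n$.
\end{enumerate}
\end{Theorem}

For groups of $p$-rank at least three, the representations coming from curves are therefore neither tame nor wild. Part (1) also excludes concrete modules.

\begin{Example}
Let $G=\langle\sigma_1,\sigma_2\rangle\cong(\ZZ/p)^2$ and $M_n:=k[t]_{<n}\oplus k[t]_{\le n}$. Let $\sigma_1-1$ and $\sigma_2-1$ kill the second summand, and map the first one to it by multiplication by $1$ and by $t$, respectively. Every endomorphism of $M_n$ is the sum of a scalar and a map from the first summand to the second. Hence $M_n$ is indecomposable and $w(M_n)=n+1$. Only finitely many of the modules $M_n$ occur in cohomologies of curves.
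\end{Example}

The lower bound for the de~Rham cohomology in $p$-rank two comes from an explicit computation, which extends the results of \cite{G2} on $\VV_4$ to every prime. The formula itself is given in Theorem~\ref{thm:formula}.

\begin{Theorem}\label{thm:rank2}
Let $G=(\ZZ/p)^2$ act in the standard way on the curve
\[
\ms X:\quad y_1^p-y_1=f_1(x),\qquad y_2^p-y_2=f_2(x),
\]
where $f_i\in k[x]$ have degrees $m_1\le m_2$ and every non-trivial $\FF_p$-linear combination of $f_1,f_2$ has degree prime to $p$. Put $\gamma:=df_1/df_2\in k[[1/x]]$. Then the $W(k)[G]$-module $H^1_{cris}(\ms X)$, and hence the $k[G]$-module $H^1_{dR}(\ms X)$, depends only on $m_1$, $m_2$, the value $\gamma(\infty)\in k$ and the order of vanishing of $\gamma-\gamma(\infty)$ at $\infty$.
\end{Theorem}

Together with Proposition~\ref{prop:reduction} and Lemma~\ref{lem:Zp}, this determines the de~Rham cohomology of every $(\ZZ/p)^2$-curve. Each fixed point contributes at most one continuous parameter.

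We now comment on the proofs. Following the strategy of \cite{G1}, \cite{G2} and \cite{G3}, we first pass to Harbater--Katz--Gabber covers (\emph{HKG-covers}). Up to projective summands, their cohomologies are modules with a bounded number of generators over a power series ring. Direct summands need not be stable under this ring, but a Schur complement argument shows that they inherit the bound on the width. This gives the upper bounds of Theorem~\ref{thm:linear}.

For the finiteness in Theorem~\ref{thm:finite}~(2) we lift to the crystalline cohomology, on which all trace maps are surjective onto the invariants. For cyclic groups the surjectivity of the trace was exploited in \cite{G4}. A lattice has this property exactly when its syzygy is coflasque. Finiteness problems for such lattices were studied by Chistov \cite{Ch} in connection with algebraic tori, and we claim no priority for the purely algebraic Theorem~\ref{thm:lattices}. We prove it over $W(k)$ by a self-reproducing matrix problem in the spirit of \cite{NR}. Finally, the lower bounds come from functors that recover a large Jordan block, or a pair of commuting operators, from the cohomology of a suitable HKG-cover.

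We do not determine the exact growth of $\mu^\star_G$ for groups of wild type and $p$-rank two.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:reduction} contains the reduction to HKG-covers. In Section~\ref{sec:width} we prove parts (1) and (2) of Theorem~\ref{thm:linear}. Section~\ref{sec:lattices} treats lattices over $2$-groups of tame type. Theorem~\ref{thm:rank2} is proven in Section~\ref{sec:rank2}. In Section~\ref{sec:large} we construct large summands and finish the proofs of Theorems~\ref{thm:finite} and~\ref{thm:linear}.

\section{Preliminaries}\label{sec:prelim}

For $H\le G$ put $\tr_H:=\sum_{h\in H}h$. For $k[G]$-modules of any dimension, we write $M\sim N$ if they become isomorphic after adding projective modules. Projective and injective $k[G]$-modules coincide. Hence the class of $M$ does not change when we divide by a projective submodule or pass to a submodule with a projective quotient. Finite dimensional modules with $M\sim N$ have the same non-projective indecomposable summands, with the same multiplicities.

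Let $W:=W(k)$. A \emph{lattice} is a $W[G]$-module that is free of finite rank over $W$. The Krull--Schmidt theorem holds for lattices. We call a lattice $M$ \emph{admissible} if $M^H=\tr_HM$ for all $H\le G$. Direct summands and restrictions of admissible lattices are admissible.

Let $X$ be a $G$-curve. Choose a non-empty finite $G$-stable set $R\subset X(k)$ containing all points with a non-trivial stabilizer, and put $U:=X\setminus R$. For uniformizers $t_P$ let
\[
L:=\prod_{P\in R}k((t_P)),\qquad \mf m_L:=\prod_{P\in R}t_Pk[[t_P]],\qquad
\Omega_L^{\log}:=\prod_{P\in R}k[[t_P]]\frac{dt_P}{t_P},
\]
and $\Omega_L:=L\cdot\Omega_L^{\log}$. The $k[G]$-modules $\mc O(U)$, $\Omega(U)$, $L$, $\Omega_L$ are projective, because $\mc O(U)$ contains an element of trace one. The vanishing of $H^0(\mc O_X(-R))$ and $H^1(\Omega_X(R))$ means that
\begin{equation}\label{eq:RR}
\mc O(U)\cap\mf m_L=0,\qquad \Omega(U)+\Omega_L^{\log}=\Omega_L.
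\end{equation}
We often use the following consequence. For $h\in\mc O(U)$, $\nu\in L$ and $\sigma\in G$:
\begin{equation}\label{eq:invariant}
\text{if } h-\nu\in\mf m_L \text{ and } \sigma\nu-\nu\in\mf m_L,\text{ then }\sigma h=h.
\end{equation}
Write $\wt H:=\HH^1(X,\mc O_X(-R)\to\Omega_X(R))$. The \v{C}ech description of cohomology (cf. \cite[Sections~2 and~3]{G2}) gives
\begin{equation}\label{eq:cech}
H^1(\mc O_X(-R))=\frac{L/\mf m_L}{\mc O(U)},\qquad
\wt H=\frac{\{(\omega,\nu)\in\Omega(U)\times L/\mf m_L:\ \omega-d\nu\in\Omega_L^{\log}\}}{\{(dh,h):h\in\mc O(U)\}}.
\end{equation}
If $R$ is a single point, these groups are $H^1(X,\mc O_X)$ and $H^1_{dR}(X)$.

Put $K:=k((\pi))$, where $\pi=1/x$ and $x$ is the coordinate on $\PP^1$. For a $p$-group $G$, an \emph{HKG-cover} is a $G$-cover $\ms X\to\PP^1$ that is totally ramified over $\infty$ and \'etale elsewhere. By \cite{Ha} and \cite{Ka}, every $G$-Galois field extension $L/K$ comes from a unique HKG-cover. For such a cover we always take $R$ to be the point over $\infty$.

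\begin{Lemma}\label{lem:trace}
Let $\ms X$ be an HKG-cover with group $G$, let $H\le G$ and let $q:\ms X\to\ms X/H$ be the quotient map. On each of $H^1_{cris}$, $H^1_{dR}$ and $H^1(\mc O)$, the map $q^*$ is injective and its image is the image of $\tr_H$. The lattice $H^1_{cris}(\ms X)$ is admissible.
\end{Lemma}
\begin{proof}
The map $q^*$ is injective on $H^0(\Omega)$ by separability, and on $H^1(\mc O)$ by \eqref{eq:invariant} and \eqref{eq:cech}. Hence it is injective on $H^1_{dR}=H^1_{cris}/p$. Consequently, on $H^1_{cris}$ the image of $q^*$ is saturated and the Poincar\'e dual map $q_*$ is surjective. Since $q^*q_*=\tr_H$, the images of $q^*$ and $\tr_H$ agree. This image is saturated and has full rank in the $H$-invariants, so it equals the $H$-invariants. The equality of the two images descends along the surjections $H^1_{cris}\to H^1_{dR}\to H^1(\mc O)$.
\end{proof}

\section{Reduction to HKG-covers}\label{sec:reduction}

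We need the decomposition of \cite[Theorem~1.2]{G2} only up to projective summands, but we cannot assume the hypotheses made there. We therefore include a proof. Keep the notation of Section~\ref{sec:prelim}. Let $J:=k[R]/k$, let $I_J$ be its injective hull and put
\[
T_R:=I_J/J,\qquad \ms D_L:=\{(\omega,\nu)\in\Omega_L\times L/\mf m_L:\ \omega-d\nu\in\Omega_L^{\log}\}.
\]

\begin{Proposition}\label{prop:reduction}
We have
\[
H^1(X,\mc O_X)\sim T_R\oplus L/\mf m_L,\qquad H^1_{dR}(X)\sim T_R\oplus T_R^\vee\oplus\ms D_L .
\]
Suppose that $G$ is a $p$-group, and let $\ms X_P$ be the HKG-cover defined by the action of the stabilizer $G_P$ on $k((t_P))$. Then for $\star\in\{Hdg,dR\}$:
\[
H^1_\star(X)\sim T_R\oplus T_R^\vee\oplus\bigoplus_{P\in R/G}\Ind_{G_P}^GH^1_\star(\ms X_P).
\]
\end{Proposition}
\begin{proof}
By \eqref{eq:RR}, the numerator of $\wt H$ in \eqref{eq:cech} is a submodule of $\ms D_L$ with the projective quotient $\Omega_L/\Omega(U)$, and the denominator is isomorphic to $\mc O(U)$. Thus $\wt H\sim\ms D_L$. Likewise $H^1(\mc O_X(-R))\sim L/\mf m_L$.

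Let $\wt H_1:=\HH^1(\mc O_X(-R)\to\Omega_X)$. There are exact sequences
\[
0\to\wt H_1\to\wt H\xrightarrow{\ \mathrm{res}\ }J^\vee\to0,\qquad 0\to J\to\wt H_1\to H^1_{dR}(X)\to0.
\]
The residue map factors through $\Omega(U)/d\mc O(U)$. This module is projective, since the Cartier operator identifies it with a Frobenius twist of $\Omega(U)$.

The inclusion of $J$ factors through $H^1_c(U,\FF_p)\otimes k$, because the extension by zero of $\FF_p$ maps to the complex $\mc O_X(-R)\to\Omega_X$. This module is projective as well (cf. \cite{Na}). Indeed, the Artin--Schreier map $\wp$ is bijective on $\mf m_L$ and surjective on $H^1(\mc O_X(-R))$. Hence $H^1_c(U,\FF_p)$ is the only cohomology group of the cone of $\wp$ on the complex $\mc O(U)\to L$, and this cone is a bounded complex of projective $\FF_p[G]$-modules.

It follows that $J\to\wt H_1$ extends to $I_J$. The extension is injective, so $\wt H=I_J\oplus H'$ with $I_J\subset \wt H_1$. By the dual argument $H'=I_J^\vee\oplus H''$, where the residue map vanishes on $H''$ and is the projective cover on $I_J^\vee$. Therefore $H^1_{dR}(X)\cong T_R\oplus T_R^\vee\oplus H''$ and $H''\sim\ms D_L$. The first half of this argument also applies to $H^1(\mc O_X)=H^1(\mc O_X(-R))/J$, as $J\to H^1(\mc O_X(-R))$ factors through $\wt H_1$.

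Finally, $L/\mf m_L$ and $\ms D_L$ are sums of modules induced from the stabilizers. The last claim follows by applying the first one to the curves $\ms X_P$, for which $J=0$, and by Serre duality.
\end{proof}

\begin{Corollary}\label{cor:upper}
Let $G$ be any finite group. All but finitely many members of $\Indec^\star(k[G])$ are direct summands of modules $\Ind_H^GH^1_\star(\ms X)$, where $H\le\Pi$ and $\ms X$ is an HKG-cover with group $H$.
\end{Corollary}
\begin{proof}
Every $k[G]$-module $M$ is a summand of $\Ind_\Pi^G(M|_\Pi)$. By Proposition~\ref{prop:reduction} for $\Pi$, it suffices to check that the modules $T_R$ have finitely many indecomposable summands altogether. If an orbit $R'\subset R$ is isomorphic to another orbit in $R$, then $k[R]/k\cong k[R\setminus R']/k\oplus k[R']$. This reduces us to finitely many $\Pi$-sets.
\end{proof}

In the opposite direction, we have to realize a given HKG-cover inside a $G$-curve. In \cite{G3} this is done by patching. The following construction also controls the genus.

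\begin{Lemma}\label{lem:realize}
There is a constant $C$, depending only on $G$, with the following property. For every $p$-subgroup $H\le G$ and every HKG-cover $\ms X$ with group $H$, there is a $G$-curve $X$ with $g_X\le C(g_{\ms X}+1)$ such that $H^1_\star(\ms X)$ is a direct summand of $H^1_\star(X)|_H$ for $\star\in\{Hdg,dR\}$.
\end{Lemma}
\begin{proof}
Fix a prime $n\ge\#G$ and embed $G$ in $S_n$ by adding fixed points to the regular action. Identify the local extension of $\ms X$ with an extension $L/k((s))$. Let $d=2g_{\ms X}-2+2\#H$ be the exponent of its different and $E(T)$ the minimal polynomial of a uniformizer. For pairwise distinct $a_i,b_j\in k$ put
\[
F_0:=\prod_{i=1}^{[G:H]}E(T-a_i)\prod_{j=1}^{n-\#G}(T-b_j).
\]
The roots of $F_0$ form an $H$-set isomorphic to $\{1,\dots,n\}$. Pick $s_0\in k\setminus\{0,1\}$ and distinct $c_1,\dots,c_{n-2}\in k^\times$. There is a monic $F\in k[s][T]$ of degree $n$, with coefficients of degree at most $2d+4$, such that
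\begin{gather*}
F\equiv F_0 \bmod s^{2d+1},\qquad F\equiv T^n-(s-1)\bmod (s-1)^2,\\
F\equiv (T^2-(s-s_0))\prod_j(T-c_j)\bmod (s-s_0)^2 .
\end{gather*}
By Hensel's lemma, $F$ has $n$ distinct roots in $L$, in $H$-equivariant bijection with those of $F_0$. The Galois group of $F$ over $k(s)$ is transitive by the second congruence and contains a transposition by the third. As $n$ is prime, it is $S_n$.

Let $X$ be the curve of the splitting field. After numbering the roots suitably, $X$ is a $G$-curve with an $H$-fixed point at which the local extension is $L$. Its function field is the compositum of $n$ fields of degree $n$ over $k(s)$, each of genus at most $(n-1)(2d+3)$. Castelnuovo's inequality \cite[Section~3.11]{St} gives the bound on $g_X$. By Lemma~\ref{lem:trace}, $\tr_H$ kills $H^1_\star(\ms X)$, so this module has no free summand. We conclude by Proposition~\ref{prop:reduction} for $H$.
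\end{proof}

\section{The width of direct summands}\label{sec:width}

The upper bounds rest on the following observation, which is valid over any $k$-algebra.

\begin{Lemma}\label{lem:width}
If $M$ is an indecomposable direct summand of a finite dimensional module $N$, then $w(M)\le w(N)$.
\end{Lemma}
\begin{proof}
Let $E:=\End_{k[G]}(N)$ and let $u\in E$ be nilpotent. The algebra $E/\rad E$ is a product of matrix algebras, one of which corresponds to $M$. The image of $u$ in this factor kills a line. Lift a projection onto this line to an idempotent $e\in E$. Then $eN\cong M$ and $ue\in\rad E$. With respect to $N=eN\oplus(1-e)N$ write
\[
u-\lambda(1-e)=\begin{pmatrix}a&b\\c&d-\lambda\end{pmatrix},\qquad\lambda\in k,
\]
so that $a,c\in\rad E$. For general $\lambda$ the map $d-\lambda$ is invertible and the rank of this matrix is at least the rank of $u$. Its kernel is then isomorphic to the kernel of
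\[
u':=a-b(d-\lambda)^{-1}c\in e(\rad E)e .
\]
Thus $u'$ is a nilpotent endomorphism of $eN$ with $\dim\ker u'\le\dim\ker u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} (1)]
Let $\ms X$ be an HKG-cover with group $H$ and local extension $L/K$. Take a generator $\xi$ of a normal basis. For large $i$:
\[
F:=\pi^{-i}\,k[[\pi]][H]\,\xi\supset\mf m_L,\qquad F':=\pi^{i}\,k[[\pi]][H]\,\xi\,d\pi\subset\Omega_L^{\log}.
\]
The $k[H]$-modules $F'$ and $L/F$ are projective. Hence Proposition~\ref{prop:reduction} gives $H^1(\mc O_{\ms X})\sim F/\mf m_L$ and
\[
H^1_{dR}(\ms X)\sim\ms D':=\{(\omega,\nu)\in\Omega_L/F'\times F/\mf m_L:\ \omega-d\nu\in\Omega_L^{\log}\}
\]
(compare \cite[Theorem~3.2]{G2}). Both $F/\mf m_L$ and $\Omega_L^{\log}/F'$ are $k[[\pi]]$-modules of finite length with at most $\#H$ generators. In particular $w(F/\mf m_L)\le\#H$. The module $\ms D'$ is an extension of the first by the second, and $\pi^p$ acts on it because it commutes with $d$. So $w(\ms D')\le2p\cdot\#H$.

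The width is preserved by duality, and $w(\Ind_H^GN)\le[G:H]\,w(N)$. Since there are only finitely many indecomposable projective modules, the claim follows from Corollary~\ref{cor:upper} and Lemma~\ref{lem:width}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} (2)]
Let $w$ bound the width on $\Indec^\star(k[G])$ and let $G$ be generated by $r$ elements. Consider a nilpotent Jordan matrix $u$ of size at most $n$, with at most $w$ blocks of sizes $n_i$. Its centralizer has dimension $\sum_{i,j}\min(n_i,n_j)\le wn$. Hence the representations of $G$ commuting with $u$ form a variety of dimension at most $rwn$. There are finitely many such $u$, so $\mu^\star_G(n)\le rwn$.

Suppose that a bimodule $B$ of rank $b$ makes $\Indec^\star(k[G])$ wild. The simple $k\langle X,Y\rangle$-modules of dimension $d$ form a variety $Z$ of dimension $2d^2$, in which the isomorphism classes have dimension $d^2-1$. Let $(M_\tau)_{\tau\in T}$ be a finite union of families containing all members of $\Indec^\star(k[G])$ of dimension $bd$. The set of $(\tau,z)\in T\times Z$ with $M_\tau\cong B\otimes z$ is constructible and maps onto $Z$. Its fibers over $T$ have dimension at most $d^2-1$. Thus $\mu^\star_G(bd)\ge d^2+1$ for all $d$, a contradiction.
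\end{proof}

\section{Lattices over $2$-groups of tame type}\label{sec:lattices}

In this section $p=2$. Our goal is the following result.

\begin{Theorem}\label{thm:lattices}
A dihedral, semidihedral or generalized quaternion $2$-group has only finitely many indecomposable admissible lattices.
\end{Theorem}

The proof is by induction on the order and requires a stronger hypothesis. Let $D$ be a $2$-group. For $\theta\in k[D]$ with $\theta^2=0$ and a $D$-lattice $N$, let $H_\theta(N)$ be the space $\ker\theta/\im\theta$ computed on $N/2$. If $s$ is an involution and $N$ is admissible, then $N|_{\langle s\rangle}$ is a sum of free lattices and sign lattices, so
\[
H_{s-1}(N)=\wh H^1(\langle s\rangle,N).
\]
Given a pair $(\theta_1,\theta_2)$, write $E_i:=H_{\theta_i}$. We say that the pair is \emph{good} if there are admissible $D$-lattices $N_1,\dots,N_r$ with the following properties.
\begin{enumerate}[(a)]
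\item Every admissible $D$-lattice is a direct sum of copies of the $N_j$.
\item $\dim E_1(N_j)+\dim E_2(N_j)\le2$ for every $j$.
\item Let $N=\bigoplus_jN_j$. Each $E_i(N)$ has a totally ordered basis which is a union of bases of the spaces $E_i(N_j)$. For any two of its vectors $e>e'$, some endomorphism of $N$ induces the matrix unit $e\mapsto e'$ on $E_i(N)$ and zero on $E_{3-i}(N)$.
\end{enumerate}

\subsection*{The Klein four group}
Let $\VV_4=\{1,s_1,s_2,s_3\}$ act on $W^3$, with $s_i$ acting by $1$ on the $i$-th coordinate and by $-1$ on the others. Consider the lattices $N_s:=\Ind_{\langle s\rangle}^{\VV_4}\sgn$ for $s\ne1$, and
\[
I:=\{a\in W^3:a_1+a_2+a_3\in2W\},\qquad I':=\{a\in W^3:a_1\equiv a_2\equiv a_3\bmod2\}.
\]
Note that $I'$ is the ring $W[\VV_4]/(\tr_{\VV_4})$. An element $\theta\in\rad k[\VV_4]\setminus\rad^2k[\VV_4]$ has square zero. It acts on the reductions of $I'$-lattices as $2(t_1,t_2,t_3)$, where $t\in k^3\setminus\{0\}$ and $t_1+t_2+t_3=0$. We call the point $(t_1:t_2:t_3)$ the \emph{direction} of $\theta$. The directions form a projective line, whose $\FF_2$-points are the directions of the $s_i-1$. The elements with any other direction are called \emph{irrational}.

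The space $H_\theta(N_s)$ has dimension two if $\theta$ has the direction of $s-1$, and is zero otherwise. The space $H_\theta(I)$ is a line, spanned by a lift of $t$. The space $H_\theta(I')$ is a line as well; it consists of the classes of vectors $2a$, and $\sum t_ia_i$ is a coordinate on it. Every map $I'\to I$ induces zero on $H_\theta$, since it preserves $2W^3$, whose image in $I/2$ is $\im\theta$. For $f\in W^3$, multiplication by $2f$ maps $I$ to $I'$ and induces the scalar $\sum f_it_i^2$. Therefore:
\begin{equation}\label{eq:independent}
\parbox{0.8\textwidth}{if $\theta$ and $\theta'$ have different directions, then the maps $I\to I'$ induce all pairs of scalars on $H_\theta$ and $H_{\theta'}$.}
\end{equation}

\begin{Lemma}\label{lem:klein}
The indecomposable admissible $\VV_4$-lattices are $W[\VV_4]$, $I$, $I'$ and the three $N_s$. If $\theta_1,\theta_2$ have different directions and each of them is irrational or of the form $s-1$, then $(\theta_1,\theta_2)$ is good.
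\end{Lemma}
\begin{proof}
Let $N$ be admissible. If $\tr_{\VV_4}N\ne0$, then this sublattice is saturated. Hence the trace is non-zero on $N/2$ and $N$ has a free summand. Otherwise $N$ is an $I'$-lattice, and we argue as in \cite{GR}. Let $\wt N:=W^3N$. Then $2\wt N\subset N$, and the space $N/2\wt N$ maps onto each of the three components of $\wt N/2\wt N$. This is a representation of a quiver of type $D_4$, whose isomorphisms and decompositions lift to $N$. Gabriel's theorem leaves eight indecomposable lattices: three of rank one, the three $N_s$, $I$ and $I'$. Exactly the last five are admissible.

Properties (a) and (b) are now clear. For irrational $\theta_i$, property (c) is \eqref{eq:independent}. Suppose that $\theta_i=s-1$. Let $e\in E_i(N_s)$ be the class of a generator, and let $e'$ span the invariant line of $E_i(N_s)$. Order the basis by
\[
e>E_i(I)>E_i(I')>e'.
\]
By Frobenius reciprocity, every class in $\wh H^1(\langle s\rangle,N)$ is the image of $e$ under a map $N_s\to N$. Dually, for admissible $N$ every non-zero class has a non-zero image under some map $N\to N_s$. The group $\VV_4$ acts trivially on $E_i(I)$ and $E_i(I')$. Thus maps from $N_s$ to $I$ or $I'$ kill $e'$, and maps in the other direction land in $ke'$. This realizes all the matrix units involving $e$ or $e'$ by maps that factor through $N_s$. Such maps vanish on $E_{3-i}$. The remaining matrix unit is given by \eqref{eq:independent}.
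\end{proof}

\subsection*{Central extensions}
Let now $G$ be as in Theorem~\ref{thm:lattices}, with $\#G\ge8$. Let $C=\langle c\rangle$ be a cyclic subgroup of index two and $z$ the central involution. The group $D:=G/\langle z\rangle$ is dihedral. Put $\Lambda:=W[G]/(1+z)$, so that $\Lambda/2=k[D]$. We define $\Lambda$-lattices $P_1,P_2$ and elements $\theta_1,\theta_2\in k[D]$ with
\begin{equation}\label{eq:Pi}
P_i/2\cong k[D]/k[D]\theta_i .
\end{equation}

The quaternion group $Q_8$ has a faithful lattice $P^\circ$ of rank two, since the Brauer group of $W[1/2]$ vanishes. It is free of rank one over $W[g]/(g^2+1)$ for each $g$ of order four. Hence $P^\circ/2\cong k[\VV_4]/(\theta^\circ)$ with $\theta^\circ$ irrational. For $G=Q_8$ let $P_1:=P^\circ$ and let $P_2$ be its Frobenius twist. The corresponding $\theta_1$ and $\theta_2$ are irrational and have different directions.

For $G\ne Q_8$, let $s_1,s_2$ represent the two conjugacy classes in $G\setminus C$. Let $H_i$ be generated by $s_i$ and the subgroup of order four in $C$, and put $V_i:=H_i/\langle z\rangle\cong\VV_4$.
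\begin{itemize}
\item If $s_i^2=1$, let $P_i$ be induced from the character $s_i\mapsto1$, $z\mapsto-1$ of $\langle s_i,z\rangle$, and let $\theta_i:=s_i-1\in k[V_i]$.
\item If $s_i^2=z$, then $H_i\cong Q_8$. Let $P_i:=\Ind_{H_i}^GP^\circ$ and $\theta_i:=\theta^\circ\in k[V_i]$.
\end{itemize}
In all cases $P_1\not\cong P_2$. For $\#G=8$ the directions differ. For $\#G\ge16$, the group $V_1$ meets each conjugate of $V_2$ in the center of $D$. So by Mackey's formula $P_2/2$ is free over $V_1$, whereas $P_1/2$ is not.

\begin{Lemma}\label{lem:order}
The indecomposable $\Lambda$-lattices are $\Lambda$, $P_1$ and $P_2$.
\end{Lemma}
\begin{proof}
The image $\zeta$ of $c$ generates a cyclotomic discrete valuation ring $O\subset\Lambda$. For $s\in G\setminus C$ we have $\Lambda=O\oplus Os$, $s^2=\pm1$ and $s\zeta s^{-1}=\pm\zeta^{-1}$. In each case $s\zeta s^{-1}-\zeta$ has valuation $2$ in $O$. Therefore $\Lambda$ is a quaternion order of reduced discriminant $\mf p^2$ over the fixed ring $O^s$, where $\mf p$ is the maximal ideal of $O^s$.

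Being a twisted group ring of $D$, the order $\Lambda$ is local and symmetric over $W$. By the rejection lemma \cite{DK}, all indecomposable lattices other than $\Lambda$ are lattices over a single order $\Gamma\supsetneq\Lambda$. The reduced discriminant of $\Gamma$ divides $\mf p$. Such a quaternion order is hereditary and has at most two indecomposable lattices, cf. \cite[Chapters~21--23]{Vo}. The lattices $P_1$ and $P_2$ have rank two over $O^s$, so they are indecomposable and not free.
\end{proof}

Let $M$ be an admissible $G$-lattice. Put $N:=\frac{1+z}2M$ and $Q:=\frac{1-z}2M$. Since $M\cap N=(1+z)M=2N$, we have
\begin{equation}\label{eq:gluing}
M=M(\varphi):=\{(n,q)\in N\oplus Q:\ n\bmod2=\varphi(q)\}
\end{equation}
for a surjection $\varphi:Q\to N/2$. The $D$-lattice $N\cong M^{\langle z\rangle}$ is admissible. A morphism of lattices of the form \eqref{eq:gluing} is a pair of maps $N\to N'$, $Q\to Q'$ compatible with $\varphi$ and $\varphi'$.

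Write $Q=P_1^{b_1}\oplus P_2^{b_2}\oplus\Lambda^a$. By \eqref{eq:Pi}, $\Hom(P_i,N/2)$ is the kernel of $\theta_i$ on $N/2$. As $\Lambda$ is symmetric, every map $P_i\to k[D]$ lifts to $\Lambda$. Hence the maps $P_i\to N/2$ that factor through free $\Lambda$-lattices form the image of $\theta_i$. In this way $\varphi$ defines linear maps
\[
\varphi_i:k^{b_i}\to E_i(N),\qquad B_i:=\im\varphi_i .
\]

The triple $(N,B_1,B_2)$ determines $M(\varphi)$ up to summands $\Lambda$, $P_1$, $P_2$. Indeed, fix a surjection $\psi$ from a free $\Lambda$-lattice $F$ onto $N/2$. It lifts along $\varphi$, so $M(\varphi)\oplus F\cong M(\varphi+\psi)$. Automorphisms of $Q\oplus F$ allow us to change $\varphi$ by any map that factors through a free lattice. Finally, the kernel of $\varphi_i$ splits off as a sum of copies of $P_i$.

For any subspaces $B_i\subset E_i(N)$, let $M(N,B_1,B_2)$ be the lattice $M(\varphi)$ with injective $\varphi_i$, with $\im\varphi_i=B_i$, and with all summands $\Lambda$ removed.

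\begin{Lemma}\label{lem:step}
Suppose that $(\theta_1,\theta_2)$ is good for $D$. Then every admissible $G$-lattice is a direct sum of copies of $\Lambda$, $P_1$, $P_2$ and of the finitely many lattices $M(N_j,B_1,B_2)$ in which each $B_i$ is spanned by a subset of the basis of $E_i(N_j)$.
\end{Lemma}
\begin{proof}
We have to decompose a triple $(N,B_1,B_2)$ with $N=\bigoplus_jN_j^{a_j}$. Here $E_i(N)=\bigoplus_ee\otimes k^{a_{j(e)}}$, where $e$ runs over the ordered basis and $e\in E_i(N_{j(e)})$. By (c), every pair of block unitriangular automorphisms of $E_1(N)$ and $E_2(N)$ is induced by an endomorphism of $N$. It is then induced by an automorphism, since units lift along surjections of semilocal rings. Using such a pair, we may assume that
\[
B_i=\bigoplus_ee\otimes B_e,\qquad B_e\subset k^{a_{j(e)}}.
\]
By (b), each space $k^{a_j}$ receives at most two subspaces $B_e$. A basis adapted to both of them gives the required decomposition.
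\end{proof}

\begin{Lemma}\label{lem:dihedral}
Let $G$ be dihedral of order at least $8$. Then the pair $(s_1-1,s_2-1)$ of elements of $k[G]$ is good.
\end{Lemma}
\begin{proof}
By induction and Lemma~\ref{lem:klein}, the pair $(\theta_1,\theta_2)$ is good for $D$. Write $E_i'(M):=\wh H^1(\langle s_i\rangle,M)$ for $G$-lattices $M$. Over $\langle s_i\rangle$, the lattices $\Lambda$ and $P_{3-i}$ are free, while $P_i$ is the sum of $W$, $\sgn$ and a free lattice. In particular $P_i$ is not admissible. As our list we take the admissible lattices among $\Lambda$ and the $M(N_j,B_1,B_2)$ of Lemma~\ref{lem:step}. This gives (a). Note that $E_i'(\Lambda)=0$.

\smallskip\noindent\textbf{Step I: an exact sequence.}
For a $\Lambda$-lattice $Q$, both $\wh H^0(\langle s_i\rangle,Q)$ and $\wh H^1(\langle s_i\rangle,Q)$ are naturally the multiplicity space $k^{b_i}$ of $P_i$. The sequence $0\to N\xrightarrow{2}M\to Q\to0$ is the pullback along $\varphi$ of $0\to N\to N\to N/2\to0$. Its connecting map in degree zero is therefore $\varphi_i$. For $M=M(N_j,B_1,B_2)$ we get a natural exact sequence
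\begin{equation}\label{eq:seq}
0\to E_i(N_j)/B_i\to E_i'(M)\to B_i\to0 .
\end{equation}
This proves (b). It also provides a basis of $E_i'(M)$, whose vectors we label by pairs $(M,e)$ with $e$ a basis vector of $E_i(N_j)$. For $e\in B_i$ we choose any lift.

\smallskip\noindent\textbf{Step II: two kinds of morphisms.}
Let $M'=M(N_{j'},B_1',B_2')$ be another member of the list. First, a map $f:N_j\to N_{j'}$ with $f(B_i)\subset B_i'$ for $i=1,2$ extends to a map $M\to M'$. Indeed, lift the maps $B_i\to B_i'$ to scalar matrices on the summands $P_i$, obtaining $g:Q\to Q'$. Then $f\varphi-\varphi'g$ factors through a free lattice, so it lifts along $\varphi'$ and can be used to correct $g$.

Second, let $Q'':=\ker\varphi'$, which is the kernel of $M'\to N_{j'}$. The composite $N_{j'}\to M'\to N_{j'}$ is multiplication by $2$. Hence the subspace $E_i(N_{j'})/B_i'$ of $E_i'(M')$ lies in the image of $E_i'(Q'')$. Every linear map $E_i'(Q)\to E_i'(Q'')$ is induced by a map between the summands $P_i$, and such a map vanishes on $E'_{3-i}$. Thus the composites $M\to Q\to Q''\to M'$ realize every linear map from the quotient term of \eqref{eq:seq} for $M$ to the subspace term for $M'$, while inducing zero on $E'_{3-i}$. We call these morphisms \emph{shears}.

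\smallskip\noindent\textbf{Step III: the order.}
Declare the vectors $(M,e)$ with $e\in B_i$ to be larger than those with $e\notin B_i$. Within each of the two classes use the order of the vectors $e$. A tie can occur only between two lattices that have the same $N_j$ and differ in whether the other basis vector of $E_1(N_j)\oplus E_2(N_j)$ lies in $B_1\oplus B_2$. Let the lattice in which it does not lie there give the larger vector.

Suppose that $(M,e)>(M',e')$. If the two vectors are in different classes, the matrix unit is induced by a shear. Otherwise let $f:N_j\to N_{j'}$ be the map given by (c) if $e>e'$, and the identity in case of a tie. Then $f$ maps $B_1$ into $B_1'$ and $B_2$ into $B_2'$. On the outer terms of the two sequences \eqref{eq:seq} it induces exactly the matrix unit $e\mapsto e'$. Extending $f$ to $M$ and subtracting shears, we obtain (c).
\end{proof}

For the remaining groups we have to replace $s_i-1$ by an irrational element.

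\begin{Lemma}\label{lem:irrational}
Let $D$ be dihedral of order at least $8$, with center $\langle z'\rangle$. Let $s_1,s_2$ be non-conjugate non-central involutions and $V_i:=\langle s_i,z'\rangle$. If each $\theta_i\in k[V_i]$ is irrational or equal to $s_i-1$, then $(\theta_1,\theta_2)$ is good.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:dihedral} and symmetry, it suffices to pass from a good pair $(s_1-1,\theta_2)$ to $(\theta,\theta_2)$ with $\theta\in k[V_1]$ irrational. We keep the list $N_1,\dots,N_r$ and put $N=\bigoplus_j N_j$.

Let $A$ and $A'$ be the multiplicity spaces of $I$ and $I'$ in $N|_{V_1}$. They are modules over $\End_D(N)$. Since maps $I'\to I$ vanish on $H_\theta$, there is an exact sequence of $\End_D(N)$-modules
\[
0\to A'\to H_\theta(N)\to A\to0.
\]
The same holds with $H_\theta(N)$ replaced by the homology of $z'-1$ on $H_{s_1-1}(N)$, because the summands $N_{s_1}$ do not contribute to this homology. Thus $A$ and $A'$ are consecutive subquotients of $H_{s_1-1}(N)$. In particular (b) holds for the new pair.

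By (c), every $\End_D(N)$-submodule of $H_{s_1-1}(N)$ is spanned by an initial segment of the basis. Hence $A$ and $A'$ inherit ordered bases, indexed by disjoint segments. Each of their matrix units $e\mapsto e'$ with $e>e'$ is induced by an endomorphism vanishing on the other space and on $H_{\theta_2}(N)$. Lift the basis vectors of $A$ to the spaces $H_\theta(N_j)$ and place them above those of $A'$. It remains to realize an arbitrary map $H_\theta(N)\to A\to A'\to H_\theta(N)$ by an endomorphism that vanishes on $H_{\theta_2}(N)$.

The group $V_1$ has index two in its normalizer; let $g$ represent the non-trivial coset. Conjugation by $g$ is an involution of the projective line of directions, whose only fixed point is the direction of $z'-1$. By \eqref{eq:independent} there is $f\in\End_{V_1}(N)$, with components $I\to I'$ only, that induces the given map on $H_\theta$ and zero on $H_{g^{-1}\theta g}$. Consider its transfer
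\[
\wt f:=\sum_{h\in D/V_1}hfh^{-1}\in\End_D(N).
\]
By Mackey's formula, as a $V_1$-map $\wt f$ is the sum of $f$, $gfg^{-1}$ and of transfers from $\langle z'\rangle$. As a $V_2$-map it is a sum of transfers from $\langle z'\rangle$. These transfers factor through lattices induced from $\langle z'\rangle$, on which $H_\theta$, respectively $H_{\theta_2}$, vanishes. Moreover $gfg^{-1}$ is zero on $H_\theta$. So $\wt f$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
The case $G=\VV_4$ is Lemma~\ref{lem:klein}. For $\#G\ge8$, the pair $(\theta_1,\theta_2)$ of \eqref{eq:Pi} is good for $D$, by Lemma~\ref{lem:klein} if $\#G=8$ and by Lemma~\ref{lem:irrational} otherwise. We conclude by Lemma~\ref{lem:step}.
\end{proof}

\section{HKG-covers for $\ZZ/p\times\ZZ/p$}\label{sec:rank2}

From now on $p$ is arbitrary. Let $\mf m:=\pi k[[\pi]]$, and let $v$ be the valuation on extensions of $K$ with $v(\pi)=1$. For $\eta\in\Omega_K=k[x]\,dx\oplus\Omega_K^{\log}$, denote by $[\eta]$ its first component. We represent de~Rham classes as in \eqref{eq:cech}. The module in the next lemma was found in \cite[Corollary~1.2]{G1}; we need an explicit isomorphism.

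\begin{Lemma}\label{lem:Zp}
Let $\ms X$ be the curve $y^p-y=f(x)$, where $f$ is a polynomial of degree $m$ prime to $p$. Let $\ZZ/p$ act on $k[Y]_{<p}/k$ by translations. The formula
\[
e(b\,Q):=\big(Q'(y)\,[b\,dy],\ b\,Q(y)\big)
\]
defines an equivariant isomorphism $(\mf m/\mf m^m)\otimes(k[Y]_{<p}/k)\to H^1_{dR}(\ms X)$.
\end{Lemma}
\begin{proof}
Note that $dy=-df\in\Omega_K$. At infinity $y$ has a pole of order $m$ and $dx/x$ has a zero of order $(p-1)m-1$. Hence $y^j\Omega_K^{\log}\subset\Omega_L^{\log}$ for $j<p$, and $e(bQ)$ is a cocycle. It vanishes if $Q$ is constant or if $b\in\mf m^m$. Equivariance is clear.

Both sides have dimension $(p-1)(m-1)$, so it suffices to check injectivity on the invariants. Suppose that $e(bY)=(dh,h)$ with $h\in\mc O(U)$. By \eqref{eq:invariant}, $h\in k[x]$. Since $v(y)\notin\ZZ$, this forces $h\in\mf m_L$ and so $h=0$. Thus $[b\,df]=0$, i.e. $b\in\mf m^m$.
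\end{proof}

Let now $\ms X$ and $\gamma$ be as in Theorem~\ref{thm:rank2}, with $\sigma_iy_j=y_j+\delta_{ij}$. Let $\chi=(a_1,a_2)$ run over representatives of the $p+1$ lines in $\Hom(G,\FF_p)=\FF_p^2$, including $\chi_1=(1,0)$ and $\chi_2=(0,1)$. Put
\[
Y_\chi:=a_1Y_1+a_2Y_2,\qquad m_\chi:=\deg(a_1f_1+a_2f_2).
\]
Then $m_\chi=m_2$ for $\chi\ne\chi_1$, and the genus of $\ms X$ is
\[
g=\tfrac{p-1}2\big((m_1-1)+p(m_2-1)\big).
\]
The group $G$ acts by translations on $S:=k[Y_1,Y_2]_{<p}/k$. As a vector space $S=\bigoplus_{j=1}^{p-1}S_j$, where $S_j$ is the space of forms of degree $j$. It is also the sum of the submodules $S^\chi$ spanned by $Y_\chi,\dots,Y_\chi^{p-1}$. We regard the elements of $\mf m\otimes S$ as polynomials with coefficients in $\mf m$ and define
\[
\mc R:=\bigoplus_{j=1}^{p-1}\Big(\mf m^{\lceil jm_1/p\rceil}(Y_1-\gamma Y_2)^j+\mf m^{m_2}S_j\Big)\subset\mf m\otimes S .
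\]
Finally, let $\Lambda_\chi\cong W[\zeta_p]$ be the quotient of $W[G/\ker\chi]$ by the trace element. Then $\Lambda_\chi/p\cong S^\chi$.

\begin{Theorem}\label{thm:formula}
The map
\[
e:\mf m\otimes S\to H^1_{dR}(\ms X),\qquad e(b\,Q):=\Big(\sum_{i=1}^2\frac{\partial Q}{\partial Y_i}(y_1,y_2)\,[b\,dy_i],\ b\,Q(y_1,y_2)\Big)
\]
has kernel $\mc R$. Moreover, as $W[G]$-modules
\[
H^1_{cris}(\ms X)\cong\ker\Big(\bigoplus_\chi\Lambda_\chi^{m_\chi-1}\to(\mf m\otimes S)/\mc R\Big),
\]
where the map is defined by any $k[G]$-isomorphisms $\Lambda_\chi^{m_\chi-1}/p\cong(\mf m/\mf m^{m_\chi})\otimes S^\chi$.
\end{Theorem}
\begin{proof}
On $\mf m\otimes S^\chi$, the map $e$ is the pullback of the map of Lemma~\ref{lem:Zp} for $\ms X/\ker\chi$. Hence $e$ is well defined and equivariant, and it kills $\mf m^{m_2}S$. We have $v(\gamma)=m_2-m_1$, so $v(y_1-\gamma y_2)\ge-m_1/p$. Also $dy_1-\gamma\,dy_2=0$. Therefore both components of $e(b(Y_1-\gamma Y_2)^j)$ vanish for $v(b)>jm_1/p$. This shows that $\mc R\subset\ker e$.

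The form $(Y_1-\gamma Y_2)^j$ and the $j$ monomials divisible by $Y_2$ are a $k[[\pi]]$-basis of $k[[\pi]]\otimes S_j$. Thus the codimension of $\mc R$ is
\[
\sum_{j=1}^{p-1}\big(\lfloor jm_1/p\rfloor+j(m_2-1)\big)=g .
\]

Let $M:=H^1_{cris}(\ms X)$ and $M_\chi:=\tr_{\ker\chi}M$. By Lemma~\ref{lem:trace}, $M_\chi$ is the pullback of $H^1_{cris}(\ms X/\ker\chi)$ and $\tr_GM=0$. Hence $M_\chi\cong\Lambda_\chi^{m_\chi-1}$. The identity $\sum_\chi\tr_{\ker\chi}=p+\tr_G$ shows that $M':=\bigoplus_\chi M_\chi$ contains $pM$. The $M_\chi$ are orthogonal for the Poincar\'e pairing, which restricts to $p$ times a perfect pairing on each of them. So the discriminant of $M'$ has valuation $2g$, and $M/M'$ has length $g$. The image of $e$ is $M'/pM$, which therefore has dimension $g$. It follows that $\ker e=\mc R$.

The kernel of $M'\to M/pM$ is $pM\cong M$, which gives the second claim. The choice of the isomorphisms does not matter, since automorphisms of $\Lambda_\chi^{m_\chi-1}/p$ lift to $\Lambda_\chi^{m_\chi-1}$.
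\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
Consider two covers with the same invariants, and write their series as $\gamma=\lambda+t$ and $\gamma'=\lambda+t'$ with $\lambda\in k$ and $v(t)=v(t')=\delta>0$. If $\delta=\infty$, then $\mc R=\mc R'$. Otherwise the rule
\[
\pi^at^i\mapsto\pi^a(t')^i\qquad(1\le a\le\delta,\ i\ge0)
\]
defines a continuous $k$-linear automorphism of $\mf m$. It preserves all powers of $\mf m$ and intertwines $\gamma$ with $\gamma'$. The induced automorphism of $\mf m\otimes S$ preserves each $\mf m^i\otimes S^\chi$ and maps $\mc R$ onto $\mc R'$. Now apply Theorem~\ref{thm:formula}.
\end{proof}

\section{Large direct summands}\label{sec:large}

A \emph{pencil} is a pair of linear maps $\delta_1,\delta_2$ between two vector spaces, called its source and its target. Let $\gamma\in k[[\pi]]$. For a $k[[\pi]]$-module $N$, denote by $\Theta_\gamma(N)$ the pencil $\gamma,1:N\to N$. Morphisms $\Theta_\gamma(N)\to\Theta_\gamma(N')$ are the same as $k[\gamma]$-linear maps $N\to N'$. More generally, a morphism from any pencil to $\Theta_\gamma(N')$ is a linear map $\rho$ from its target to $N'$ such that $\rho\delta_1=\gamma\rho\delta_2$.

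\begin{Lemma}\label{lem:detect}
Let $\Phi$ be an additive functor from finite dimensional $k[H]$-modules to pencils, with $\dim\Phi(M)\le c\dim M$. Let $t\in\mf m$ be $\gamma$ minus its constant term, and let $N'$ have finite length. Suppose that $\psi:\Theta_\gamma(N)\to\Theta_\gamma(N')$ factors through $\Phi(M)$ and that $t^{\ell-1}\psi\ne0$. Then $M$ has an indecomposable summand of dimension at least $\ell/c$.
\end{Lemma}
\begin{proof}
Decompose $M=\bigoplus M_i$. Then $\psi=\sum\psi_i$, where $\psi_i$ factors through $\Phi(M_i)$. For some $i$, the image of $\psi_i$ is a $k[t]$-submodule of $N'$ not killed by $t^{\ell-1}$. Its dimension is at least $\ell$.
\end{proof}

\subsection*{A family of elementary abelian covers}
We use a variant of Elder's one-dimensional extensions \cite{El}. Let $H=\langle\sigma_1,\dots,\sigma_r\rangle\cong(\ZZ/p)^r$, $q:=p^r$ and $p\nmid m$. Choose $\beta=(1,\beta_2,\dots,\beta_r)\in k[[\pi]]^r$ with $\FF_p$-linearly independent constant terms. The polynomial $\mc P(Z):=\prod_{a\in\FF_p^r}(Z-a\cdot\beta)$ is additive. Define
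\[
L:=K(z),\qquad \mc P(z)=x^m,\qquad\sigma_iz:=z+\beta_i .
\]
Then $v(z)=-m/q$. So $L/K$ is an $H$-extension, and the valuations of $1,z,z^p,\dots,z^{q/p}$ are distinct modulo $\ZZ$. Let $\ms X_{m,\beta}$ be the corresponding HKG-cover.

The Moore matrix $(\beta_i^{p^j})$ is invertible over $k[[\pi]]$. Hence $\nu\mapsto(\sigma_i\nu-\nu)_i$ identifies
\[
\mc A:=\bigoplus_{j=0}^{r-1}k[[\pi]]\,z^{p^j}
\]
with $k[[\pi]]^r$, and $z^{p^j}$ corresponds to the coordinatewise power $\beta^{p^j}$. Put $n_j:=\lceil mp^j/q\rceil$. For $\nu=\sum_j A_j(\nu)z^{p^j}\in\mc A$:
\begin{equation}\label{eq:orthogonal}
\nu\in K+\mf m_L\iff\nu\in\mf m_L\iff A_j(\nu)\in\mf m^{n_j}\text{ for all }j.
\end{equation}

Let $y_\chi\in\mc A$ correspond to $\chi\in\FF_p^r\setminus\{0\}$. As a polynomial in $z$, $y_\chi^p-y_\chi$ has degree at most $q$, vanishes at the roots of $\mc P$ and is non-zero modulo $\pi$. Thus it equals $u_\chi^p\mc P(z)=u_\chi^px^m$ for a unit $u_\chi$. In particular each curve $\ms X_{m,\beta}/\ker\chi$ is as in Lemma~\ref{lem:Zp}, with an Artin--Schreier generator in $y_\chi+k[[\pi]]$, and $\ms X_{m,\beta}$ has genus $(q-1)(m-1)/2$. Comparing the linear terms gives
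\begin{equation}\label{eq:dy}
dy_\chi=A_0(y_\chi)\,\vartheta,\qquad\vartheta:=d(x^m)/\mc P'(0).
\end{equation}

\subsection*{Groups of rank at most two}

\begin{Proposition}\label{prop:large}
The modules $H^1_\star(\ms X)$ of HKG-covers with group $H$ have indecomposable summands of arbitrarily large dimension in each of the following cases:
\begin{enumerate}[(1)]
\item $\star=Hdg$, and $H=(\ZZ/p)^2$ or $H$ is a generalized quaternion $2$-group,
\item $\star=dR$, $p>2$ and $H=(\ZZ/p)^2$,
\item $\star=dR$, $p=2$ and $H=\ZZ/4\times\ZZ/2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Fix $\lambda\in k\setminus\FF_p$. In each case we apply Lemma~\ref{lem:detect} and let $m$ tend to infinity.

\smallskip\noindent\textbf{Case 1.}
Let $H=(\ZZ/p)^2$, $\beta=(1,\lambda+\pi)$ and $\gamma:=-\beta_2$. Let $\Phi(M)$ have the source $\wh H^{-1}(H,M)$, and let $\delta_i$ be the cup product with $\chi_i\in H^1(H,k)$. As the target take $\im\delta_1+\im\delta_2\subset\wh H^0(H,M)$.

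For $M=H^1(\mc O_{\ms X_{m,\beta}})\sim L/\mf m_L$ we have $\wh H^{i}(H,M)=\wh H^{i+1}(H,\mf m_L)$. So the source is a quotient of $\mf m$, and $\delta_i(b)$ is the class of the cocycle $b\chi_i$. By \eqref{eq:orthogonal}, the target is
\[
(\mf m\chi_1\oplus\mf m\chi_2)/(\mf m^{n_0}\beta+\mf m^{n_1}\beta^p).
\]
The maps $b\mapsto b$ on the sources and $b\mapsto b\chi_2$ on the targets define a morphism $\Theta_\gamma(\mf m^{n_0})\to\Phi(M)$. The map $b_1\chi_1+b_2\chi_2\mapsto\gamma b_1+b_2$ defines a morphism $\Phi(M)\to\Theta_\gamma(\mf m/\mf m^{n_1})$. The composite is the natural map, so we may take $\ell=n_1-n_0=\lceil m/p\rceil-\lceil m/p^2\rceil$.

Let now $H$ be generalized quaternion, with Frattini subgroup $H'$, so that $H/H'=\VV_4$. The maximal pro-$2$ quotient of the absolute Galois group of $K$ is free. Hence $\ms X_{m,\beta}=\ms X/H'$ for some HKG-cover $\ms X$ with group $H$. By Lemma~\ref{lem:trace}, we can apply the functor $M\mapsto\Phi(\tr_{H'}M)$ to $H^1(\mc O_{\ms X})$.

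\smallskip\noindent\textbf{Case 2.}
In the setting of Section~\ref{sec:rank2} take $f_1=\lambda x^m+x^{m-1}$ and $f_2=x^m$, where $p\nmid m(m-1)$. Then $v(\gamma-\lambda)=1$. Let $\Phi(M)$ have the source
\[
\Big\{(\xi_\chi)\in\prod_\chi\tr_{\ker\chi}M:\ \sum_\chi\xi_\chi=0\Big\},
\]
the maps $\delta_i(\xi):=-(\sigma_i-1)^{p-2}\xi_{\chi_i}$ and the target $\im\delta_1+\im\delta_2$. Put $a:=\lceil m/p\rceil$ and $a':=\lceil(p-1)m/p\rceil$.

Let $M=H^1_{dR}(\ms X)$ and let $\xi$ be in the source. Write $\xi_\chi=e(b_\chi Y_\chi^{p-1}+\text{lower terms})$, so that $\delta_i(\xi)=e(b_{\chi_i}Y_i)$. By Theorem~\ref{thm:formula}, $\sum_\chi b_\chi Y_\chi^{p-1}\in\mf m^{a'}S_{p-1}$. Up to a scalar, the only linear relation between the forms $Y_\chi^{p-1}$ is $\sum_\chi Y_\chi^{p-1}=0$. Hence all $b_\chi$ are congruent modulo $\mf m^{a'}$. Therefore
\[
e(b_1Y_1+b_2Y_2)\mapsto\gamma b_1+b_2
\]
is a morphism $\Phi(M)\to\Theta_\gamma(\mf m/\mf m^{a'})$; it is well defined by Theorem~\ref{thm:formula}. For $b\in\mf m^a$ we have $e(bY_1)=e(\gamma bY_2)$. So the maps $b\mapsto(e(bY_\chi^{p-1}))_\chi$ and $b\mapsto e(bY_2)$ form a morphism $\Theta_\gamma(\mf m^a)\to\Phi(M)$. The composite is the natural map, and we may take $\ell=a'-a$. This tends to infinity, since $p>2$.

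\smallskip\noindent\textbf{Case 3.}
Let $m$ be odd and consider the curve $\ms X$ given by
\[
y^2+y=x^m,\qquad y_1^2+y_1=\lambda x^{3m}+x^{3m-2},\qquad y_2^2+y_2=x^{3m}+x^my .
\]
Put $y_3:=y_1+y_2$. The group $H$ is generated by $\sigma:(y,y_1,y_2)\mapsto(y+1,y_1,y_2+y)$ and by $y_1\mapsto y_1+1$. Let $V\cong\VV_4$ be the stabilizer of $y$, let $V_i\le V$ be the stabilizer of $y_i$ in $V$, and let $Y:=\ms X/V$. Write
\[
n:=5m,\qquad a:=(n+1)/2,\qquad\gamma:=\lambda+\pi^2 .
\]

Let $K':=K(y)$, with maximal ideal $\mf n$ and valuation $v':=2v$. Extend $v'$ to $\Omega_{K'}$ so that $\Omega_{K'}^{\log}=\{v'\ge0\}$. Then $v'(dx/x)=m$, $v'(df)\ge v'(f)$, and $\sigma-1$ raises $v'$ by at least $m$ on $K'$ and on $\Omega_{K'}$. Artin--Schreier reduction gives $u_i=y_i+r_i$ for $i=1,2$, with $r_i\in K'$ and $v'(r_i)\ge-3m$, such that $F_i:=u_i^2+u_i$ is regular or has a pole of odd order. Modulo forms with $v'\ge-3m$:
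\begin{equation}\label{eq:dF}
dF_2\equiv d(x^{3m}),\qquad dF_1\equiv\gamma\,dF_2 .
\end{equation}
Put $u_3:=u_1+u_2$ and $F_3:=F_1+F_2$. By \eqref{eq:dF}, $v'(F_i)=v'(dF_i)=-n$ for $i=1,2,3$. In particular $\ms X$ is an HKG-cover. The elements $\kappa_i:=\sigma u_i-u_i$ lie in $K'$ and satisfy $v'(\kappa_i)\ge-2m$.

For a $k[H]$-module $M$ let $\Sigma_i$ be the image of $(\tr_{V_i}M)^V$ in $M/\tr_VM$, and put $\Delta:=\Sigma_1\cap\Sigma_2$. Let $\Phi(M)$ have the source
\[
\{(\xi_1,\xi_2,\xi_3)\in\Sigma_1\times\Sigma_2\times\Sigma_3:\ \xi_1+\xi_2+\xi_3=0,\ (\sigma-1)\xi_i\in\Delta\},
\]
the target $\Delta/(\sigma-1)\Delta$ and the maps $\delta_i(\xi):=(\sigma-1)\xi_i$. We study it for $M=H^1_{dR}(\ms X)$ in three steps. By Lemma~\ref{lem:trace}, $\tr_VM=H^1_{dR}(Y)$.

\smallskip\noindent\textbf{Step I: the spaces $\Sigma_i$.}
For $\eta\in\Omega_{K'}$, choose by \eqref{eq:RR} a form $[\eta]$ regular on $Y\setminus\{\infty\}$ with $[\eta]-\eta\in\Omega_{K'}^{\log}$. It is unique up to a holomorphic form. As in Lemma~\ref{lem:Zp}, each $b\in\mf n$ gives a class
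\[
e_i(b):=([b\,dF_i],\,bu_i)\in\Sigma_i,
\]
and $e_3=e_1+e_2$. We claim that
\begin{equation}\label{eq:relations}
e_1(b_1)+e_2(b_2)=0\iff b_1,b_2\in\mf n^a\ \text{ and }\ v'(b_1\,dF_1+b_2\,dF_2)\ge0 .
\end{equation}
The implication from right to left is clear. Suppose that the sum vanishes. By \eqref{eq:invariant} there is $\nu\in K'$ with
\[
b_1u_1+b_2u_2-\nu\in\mf m_L,\qquad b_1\,dF_1+b_2\,dF_2-d\nu\in\Omega_{K'}^{\log}.
\]
Since $v'(u_i)=-n/2$, we get $v'(d\nu)>-n/2$. Hence $\gamma'b_1+b_2\in\mf n^a$, where $\gamma':=dF_1/dF_2$. It follows that $b_1(u_1+\gamma'u_2)\in K'+\mf m_L$. The residue classes of $u_1/u_2$ and $\gamma'$ are $\sqrt\lambda\ne\lambda$, so $v'(u_1+\gamma'u_2)=-n/2\notin\ZZ$. Therefore $b_1\in\mf n^a$. Then $b_2\in\mf n^a$ and $\nu\in\mf n$, which proves \eqref{eq:relations}.

In particular $\ker e_i=\mf n^n$. By Lemma~\ref{lem:trace} and the Riemann--Hurwitz formula, $\dim\Sigma_i=2g_{\ms X/V_i}-4g_Y=n-1$. So $\Sigma_i=e_i(\mf n)$ and $\Delta=e_i(\mf n^a)$. The map $\eta\mapsto([\eta],0)$ identifies $\{\eta:v'(\eta)\ge a-n\}/\Omega_{K'}^{\log}$ with $\Delta$, compatibly with $\sigma$.

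\smallskip\noindent\textbf{Step II: the action of $\sigma$.}
We have $d(\sigma F_i)=dF_i+d\kappa_i$, and the class $([d(\kappa_i\,\sigma b)],\kappa_i\,\sigma b)$ comes from $Y$. Hence
\[
\sigma e_i(b)=e_i(\sigma b)+([\kappa_i\,d(\sigma b)],0),
\]
and the last term lies in $\Delta$. Let $\xi$ be in the source of $\Phi(M)$. By \eqref{eq:relations} there is $b\in\mf n$ with $\xi_i\in e_i(b)+\Delta$ for all $i$. It satisfies $\sigma b-b\in\mf n^a$, and $\delta_i(\xi)$ is the class of
\begin{equation}\label{eq:delta}
(\sigma b-b)\,dF_i+\kappa_i\,d(\sigma b).
\end{equation}

\smallskip\noindent\textbf{Step III: the two morphisms.}
For $b$ as above write $b=b'+b''y$ with $b',b''\in K$. Then $b''=\sigma b-b$, so $v'(b''y)\ge a-m\ge m$ and $b'\in\mf m$. Thus $v'(db)\ge m$ and
\[
v'(\kappa_i\,d(\sigma b)/dF_2)\ge4m\ge a+m.
\]
By \eqref{eq:dF} and \eqref{eq:delta}, the map $\eta\mapsto\eta/dF_2$ defines a morphism $\Phi(M)\to\Theta_\gamma(\mf n^a/\mf n^{a+m})$.

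Let now $f\in N:=\mf m^{(3m+1)/2}$ and $b:=fy$. Then $\sigma b-b=f\in\mf n^a$. The forms $\kappa_i\,d(\sigma b)$ and $f(dF_1-\gamma\,dF_2)$ lie in $\Omega_{K'}^{\log}$. So the maps $f\mapsto(e_i(fy))_i$ and $f\mapsto f\,dF_2$ form a morphism $\Theta_\gamma(N)\to\Phi(M)$. The composite is the natural map $N\to\mf n^a/\mf n^{a+m}$. Since $v'(\pi^2)=4$ and $a+m-(3m+1)=(m-1)/2$, we may take $\ell=\lfloor m/8\rfloor$.
\end{proof}

\subsection*{Groups of rank at least three}

\begin{proof}[Proof of Theorem~\ref{thm:linear} (3)]
Let $H\cong(\ZZ/p)^3$ be a subgroup of $G$. By a \emph{configuration} we mean a vector space with subspaces indexed by $\chi\in\FF_p^3\setminus\{0\}$. Choose $\sigma_\chi\in H\setminus\ker\chi$. For a $k[H]$-module $M$ put
\[
\Sigma_\chi(M):=(\sigma_\chi-1)^{p-2}\tr_{\ker\chi}M,
\]
and let $\Phi(M)$ be the space $\sum_\chi\Sigma_\chi(M)$ with these subspaces. This is an additive functor.

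\smallskip\noindent\textbf{Step I: test configurations.}
Let $\alpha=(1,\alpha_2,\alpha_3)\in k[[\pi]]^3$ with $\alpha_3$ a unit. For a $k[[\pi]]$-module $N$, let $\Theta_\alpha(N)$ be the space $N^{\oplus3}/N\alpha$ with the images of the subspaces $N\chi$. Identify this space with $N\oplus N$ by means of the last two basis vectors. The subspaces for $\chi=(0,1,0)$, $(0,0,1)$, $(0,1,1)$ show that a morphism $\Theta_\alpha(N)\to\Theta_{\alpha'}(N')$ has the form $\psi\oplus\psi$. The subspaces for $(1,0,0)$ and $(1,1,0)$ are the graphs of $\alpha_2/\alpha_3$ and $(\alpha_2-1)/\alpha_3$. Hence
\begin{equation}\label{eq:intertwine}
\psi\alpha_2=\alpha_2'\psi,\qquad\psi\alpha_3=\alpha_3'\psi .
\end{equation}

\smallskip\noindent\textbf{Step II: the configuration of $\ms X_{m,\beta}$.}
Let $M$ be $H^1_{dR}(\ms X_{m,\beta})$ if $\star=dR$, and its quotient $H^1(\mc O_{\ms X_{m,\beta}})$ if $\star=Hdg$. For $\nu\in\mf m\mc A\cong\mf m^{\oplus3}$ let $e(\nu)\in M$ be the class of $([A_0(\nu)\vartheta],\nu)$. This is additive in $\nu$. By \eqref{eq:dy}, $e(by_\chi)$ is the pullback of the class $e(bY)$ of Lemma~\ref{lem:Zp}. So $e$ is well defined, and $\Sigma_\chi(M)=e(\mf m y_\chi)$ by Lemmas~\ref{lem:trace} and~\ref{lem:Zp}.

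If $e(\nu)=0$, then $\nu\in K+\mf m_L$ by \eqref{eq:invariant}, and so $\nu\in\mf m_L$ by \eqref{eq:orthogonal}. For such $\nu$, the de~Rham class vanishes exactly when $[A_0(\nu)\vartheta]=0$. Therefore
\[
\ker e=\begin{cases}
\mf m^{n_0}\beta\oplus\mf m^{n_1}\beta^p\oplus\mf m^{n_2}\beta^{p^2},&\star=Hdg,\\
\mf m^{m}\beta\oplus\mf m^{n_1}\beta^p\oplus\mf m^{n_2}\beta^{p^2},&\star=dR.
\end{cases}
\]
Put $(\varepsilon,a,a'):=(1,n_0,n_1)$ in the first case and $(\varepsilon,a,a'):=(p,n_1,n_2)$ in the second. Let $N:=\mf m^a/\mf m^m$, $N':=\mf m/\mf m^{a'}$ and $\alpha:=\beta^\varepsilon$. The formula for $\ker e$ shows that the natural map $\Theta_\alpha(N)\to\Theta_\alpha(N')$ factors through $\Phi(M)$.

\smallskip\noindent\textbf{Step III: counting parameters.}
Let $t:=\pi^\varepsilon$ and $\ell:=\lfloor(a'-a)/\varepsilon\rfloor$, and take $m$ so large that $\ell\ge1$. Fix $\lambda_2,\lambda_3\in k$ such that $1,\lambda_2,\lambda_3$ are $\FF_p$-linearly independent. Let $Z$ be the affine space of polynomials $\varphi\in\pi k[\pi]$ of degree less than $\ell$. For $\varphi\in Z$ put
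\[
\beta(\varphi):=(1,\ \lambda_2+\pi,\ \lambda_3+\varphi),\qquad\Theta_\varphi:=\Theta_{\beta(\varphi)^\varepsilon}.
\]
We say that a $k[G]$-module $M$ \emph{detects} $\varphi$ if there are morphisms
\[
\Theta_\varphi(N)\xrightarrow{\ \iota\ }\Phi(M|_H)\xrightarrow{\ \rho\ }\Theta_\varphi(N')\qquad\text{with}\qquad t^{\ell-1}\rho\iota\ne0 .
\]
Apply Lemma~\ref{lem:realize} to $\ms X_{m,\beta(\varphi)}$ and decompose the cohomology of the resulting $G$-curve. By Step~II and the additivity of $\Phi$, every $\varphi\in Z$ is detected by a member of $\Indec^\star(k[G])$ of dimension at most $C'm$, where $C'$ depends only on $G$.

A given module detects only finitely many $\varphi$. Indeed, suppose that it detects distinct $\varphi_1,\dots,\varphi_s$, by means of $\iota_i$ and $\rho_i$. By \eqref{eq:intertwine}, each $\rho_j\iota_i$ commutes with $t$ and is killed by $(\varphi_i-\varphi_j)^\varepsilon$. For $i\ne j$ the latter is a non-zero polynomial in $t$ of degree less than $\ell$, so $t^{\ell-1}\rho_j\iota_i=0$. Choose $\xi_i$ with $t^{\ell-1}\rho_i\iota_i(\xi_i)\ne0$. The vector $\iota_i(t^{\ell-1}\xi_i)$ is killed by $\rho_j$ exactly when $j\ne i$. These vectors are thus linearly independent, and $s\le\dim M$.

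Let $(M_\tau)_{\tau\in T}$ be a finite union of families containing all members of $\Indec^\star(k[G])$ of dimension at most $C'm$. The set of $(\tau,\varphi)\in T\times Z$ such that $M_\tau$ detects $\varphi$ is defined by a first order condition, so it is constructible. It maps onto $Z$ and has finite fibers over $T$. Hence $\mu^\star_G(C'm)\ge\ell-1$. Since $\ell$ grows linearly with $m$, and $m$ is any large integer prime to $p$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $\Pi$ is cyclic, then $k[G]$ has finitely many indecomposable modules by \cite{Hi}. Suppose that $p=2$ and $\Pi$ is dihedral, semidihedral or generalized quaternion. Every $H\le\Pi$ is cyclic or again of one of these types. For an HKG-cover $\ms X$ with group $H$, the module $H^1_{dR}(\ms X)$ is the reduction of an admissible lattice by Lemma~\ref{lem:trace}. Hence $\Indec^{dR}(k[G])$ is finite by Theorem~\ref{thm:lattices} and Corollary~\ref{cor:upper}.

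It remains to show that the dimensions are unbounded in all other cases. We use \cite[Theorem~5.4.10]{Go}. If $\Pi$ is not cyclic, then it contains $(\ZZ/p)^2$ or is generalized quaternion. So Proposition~\ref{prop:large} (1), (2) and Lemma~\ref{lem:realize} settle the Hodge cohomology, as well as the de~Rham cohomology for $p>2$.

Finally, let $p=2$ and let $k[G]$ be wild. Then $\Pi$ has a normal subgroup $V\cong\VV_4$, whose centralizer has index at most two. The centralizer is larger than $V$, since otherwise $\Pi$ would be dihedral. Thus $\Pi$ contains $\ZZ/4\times\ZZ/2$ or $(\ZZ/2)^3$. In the first case we apply Proposition~\ref{prop:large} (3) and Lemma~\ref{lem:realize}. In the second case $\mu^{dR}_G$ is unbounded by Theorem~\ref{thm:linear} (3), which is impossible for modules of bounded dimension.
\end{proof}

\end{document}
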